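\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\redH}{\widetilde{H}}
\newcommand{\colim}[1]{\varinjlim\nolimits^{#1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title{Deletion-restriction for sheaf homology\\ from a single free resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Everitt--Turner deletion-restriction
sequence for the sheaf homology of an atomic lattice, working directly
from the definition of homology. All of its terms are read off from
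one free resolution of the sheaf. The homology of the natural sheaf of
a hyperplane arrangement then follows by a brief induction.
\end{abstract}


\section*{Introduction}

This paper concerns the way the sheaf homology of a lattice changes
when an atom is deleted. An atom $a$ of an atomic lattice $L$
determines two smaller lattices: the deletion $L_a$, generated by the
other atoms, and the restriction $L^a$, made up of the elements
$x\geq a$. A sheaf on $L$ restricts to both. Everitt and Turner
\cite{ET22a} showed that the resulting homologies, which are by
definition the derived functors of the colimit, are related as follows.

\begin{maintheorem}[Everitt--Turner]
For every sheaf $F$ on a graded atomic lattice $L$, and every atom $a$
of $L$, one has an exact sequence
\begin{multline*}
\cdots\ra H_i(L^a\sm a;F)\ra H_i(L_a\sm\0;F)\ra H_i(L\sm\0;F)
\ra H_{i-1}(L^a\sm a;F)\ra\cdots\\
\cdots\ra H_1(L\sm\0;F)\ra\redH_0(L^a\sm a;F)\ra H_0(L_a\sm\0;F)
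\ra H_0(L\sm\0;F)\ra\coker\epsilon_*\ra0.
\end{multline*}
Here $\epsilon_*\colon\colim{L^a\sm a}F\ra F(a)$ is induced by the
structure maps of $F$, and $\redH_0(L^a\sm a;F)$ is its kernel.
\end{maintheorem}

The idea of our proof is to resolve $F$ once, on all of $L$, by free
sheaves. Each generator of the resolution is labelled by an element of
$L$. The homology of $L\sm\0$ is computed by discarding the generators
labelled $\0$, and that of $L_a\sm\0$ by discarding those labelled
$\0$ or $a$. The two complexes differ by the generators labelled $a$,
and these compute the reduced homology of $L^a\sm a$. The only
homological algebra quoted is that derived functors may be computed
from any projective resolution, and that a short exact sequence of
complexes has a long exact sequence in homology.

The original proof first passes to the chain complex of the nerve
\cite[Appendix II]{GZ67} and to its non-degenerate subcomplex. It then
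builds a poset map $t\colon L\sm\{\0,a\}\ra L_a\sm\0$, determines its
fibres, and applies the Leray--Serre spectral sequence. The sequel
\cite{ET22b} has a deletion-restriction sequence for the cellular
homology of Boolean covers of geometric lattices; the comparison of
that homology with sheaf homology takes two spectral sequences. One
could also assemble a proof from the results of Cianci and Ottina
\cite[\S\S3--4]{CO19} on relative homology and beat points. That route
keeps the nerve, and trades the spectral sequence for explicit chain
homotopies and an induction over the points removed. The proof below
has no nerve, spectral sequence, chain homotopy or induction.

Its ingredients have precedents. Lemma \ref{lem:main} is a cofinality
statement, proved by the standard device of checking that restriction
preserves projectives. The closest use of this device that we know is
by Malko \cite[\S3]{Mal24}, who restricts an injective resolution in
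order to remove one beat point. For the subposet $L_a\sm\0$, the
element $m$ in our lemma is Everitt and Turner's $t(x)$. Selecting
subcomplexes of a resolution by labels is familiar from monomial
ideals \cite{BS98}, and Lemma \ref{lem:reduced} is a form of the known
link between the summands of a resolution and local homology; compare
\cite{BD21}. Perling \cite{Per11} resolves hyperplane arrangements by
coordinate arrangements and finds the beta-invariant among the Betti
numbers. What we add is the observation that one resolution serves all
the posets in the theorem at once, and so produces the exact sequence
itself.

Section \ref{sec:lattices} fixes notation for lattices. Section
\ref{sec:homology} recalls sheaf homology and proves the two lemmas.
The Main Theorem is Theorem \ref{thm:les} of Section \ref{sec:les},
where we also obtain a reduced version. Section \ref{sec:arr} uses
that version to recover the main application of \cite{ET22a}, which
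generalises a theorem of Lusztig \cite[Theorem 1.12]{Lus74}.


\section{Lattices}
\label{sec:lattices}

As in \cite{ET22a}, posets are finite. Let $L$ be a lattice with
minimum $\0$ and maximum $\1$. Its \emph{atoms} are the minimal
elements of $L\sm\0$, and it is \emph{atomic} if each element is a
join of atoms, $\0$ being the empty join. Given an atom $a$, the
\emph{deletion} $L_a$ is the set of joins of atoms other than $a$, and
the \emph{restriction} is $L^a=\{x\in L:x\geq a\}$.

Call a subset $Q\subseteq L$, possibly empty, \emph{join-closed} if
$y\vee z\in Q$ whenever $y,z\in Q$. The sets $L$, $L_a$ and $L^a$ are
join-closed, and a join-closed set with a minimum remains join-closed
when the minimum is removed.


\section{Sheaf homology}
\label{sec:homology}

The material in \S\ref{sub:sheaves} is standard; for the homological
algebra see \cite[\S\S1.3, 2.4]{Wei94}. In
\S\S\ref{sub:sub}--\ref{sub:reduced} we express homology and reduced
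homology in terms of a fixed resolution.

\subsection{Sheaves and free sheaves}
\label{sub:sheaves}

Fix a commutative ring $R$ with $1$. A \emph{sheaf} $F$ on a poset $P$
is a contravariant functor from $P$ to $R$-modules, so it has a
\emph{structure map} $F(y)\ra F(x)$ for each $x\leq y$. Exactness of a
sequence of sheaves is tested at each element of $P$. The
\emph{homology} $H_*(P;F)$ is the value at $F$ of the left derived
functors of the colimit. That is,
\[
H_*(P;F)=H_*\bigl(\colim{P}E\bigr)
\]
for any projective resolution $E=(\cdots\ra E_1\ra E_0)$ of $F$, and
$H_0(P;F)=\colim{P}F$. We use the same letter for a sheaf and its
restriction to a subposet.

For $x\in P$, let $R_x$ be the sheaf with value $R$ at each $y\leq x$
and value $0$ elsewhere, the structure maps between copies of $R$
being identities. Its colimit is $R$, since every copy of $R$ is
identified with the one at $x$. A morphism $R_x\ra F$ amounts to a
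choice of image for $1\in R_x(x)$, so $\Hom(R_x,F)\cong F(x)$. This is
exact in $F$, and hence $R_x$ is projective.

A sheaf is \emph{free} if it is a direct sum of sheaves $R_x$. Any $F$
is a quotient of a free sheaf: take one summand $R_x$ for each $x\in
P$ and each element of $F(x)$. Thus every sheaf has a free resolution.

\subsection{Homology of join-closed subsets}
\label{sub:sub}

Let $F$ be a sheaf on a lattice $L$. Fix a free resolution $E$ of $F$,
with a decomposition of each $E_n$ into sheaves $R_x$. Each summand
$R_x$ contributes one basis element to the complex of free modules
$E(\0)$; we call it a \emph{generator with label $x$}. For $y\in L$,
the structure maps identify $E(y)$ with the subcomplex of $E(\0)$
spanned by the generators with label $\geq y$. For $Q\subseteq L$ put
\[
K(Q)=\sum_{y\in Q}E(y)\subseteq E(\0).
\]
This subcomplex has as basis the generators whose label is $\geq$ some
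element of $Q$.

\begin{lemma}
\label{lem:main}
If $Q\subseteq L$ is join-closed, then $E$ restricts to a free
resolution of $F$ on $Q$, and the structure maps induce an isomorphism
$\colim{Q}E\cong K(Q)$. Hence $H_*(Q;F)\cong H_*(K(Q))$.
\end{lemma}

\begin{proof}
Restriction preserves exactness, and the remaining claims can be
checked on each summand $R_x$ of $E$. If no element of $Q$ is $\leq
x$, then $R_x$ restricts to zero on $Q$, and its generator is not in
$K(Q)$. Otherwise $m=\bigvee\{y\in Q:y\leq x\}$ lies in $Q$, and an
element of $Q$ is $\leq x$ exactly when it is $\leq m$. So $R_x$
restricts to the free sheaf $R_m$ on $Q$, whose colimit $R$ maps
isomorphically onto the span of the corresponding generator of $K(Q)$.
\end{proof}

\subsection{Reduced homology}
\label{sub:reduced}

If $Q\subseteq L$ has a minimum $z$, the structure maps induce
$\epsilon_*\colon H_0(Q\sm z;F)=\colim{Q\sm z}F\ra F(z)$. The
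\emph{reduced homology} \cite[\S2.4]{ET22a} is
\[
\redH_i(Q\sm z;F)=
\begin{cases}
H_i(Q\sm z;F),&i>0,\\
\ker\epsilon_*,&i=0,\\
\coker\epsilon_*,&i=-1,
\end{cases}
\]
and is zero for $i<-1$.

\begin{lemma}
\label{lem:reduced}
If $Q\subseteq L$ is join-closed with minimum $z$, then for all $i$,
\[
H_i\bigl(E(z)/K(Q\sm z)\bigr)\cong\redH_{i-1}(Q\sm z;F).
\]
\end{lemma}

\begin{proof}
The complex $E(z)$ is a resolution of $F(z)$. By Lemma \ref{lem:main}
the inclusion $K(Q\sm z)\subseteq E(z)$ is the canonical map
$\colim{Q\sm z}E\ra E(z)$, so it induces $\epsilon_*$ on $H_0$. The
claim is now the long exact sequence of this inclusion.
\end{proof}


\section{The deletion-restriction long exact sequence}
\label{sec:les}

Written with reduced homology for the restriction, the Main Theorem
takes the following form. No grading is needed.

\begin{theorem}
\label{thm:les}
For every sheaf $F$ on an atomic lattice $L$, and every atom $a$ of
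$L$, one has an exact sequence
\[
\cdots\ra\redH_i(L^a\sm a;F)\ra H_i(L_a\sm\0;F)\ra H_i(L\sm\0;F)
\ra\redH_{i-1}(L^a\sm a;F)\ra\cdots
\]
which ends with $H_0(L\sm\0;F)\ra\redH_{-1}(L^a\sm
a;F)=\coker\epsilon_*\ra0$.
\end{theorem}

\begin{proof}
An element $x$ is $\geq$ some element of $L_a\sm\0$ exactly when it is
$\geq$ an atom other than $a$. As $L$ is atomic, this means that
$x\neq\0,a$. We therefore have the following bases:
\[
\begin{array}{l|cccc}
\text{complex}&K(L\sm\0)&K(L_a\sm\0)&E(a)&K(L^a\sm a)\\ \hline
\text{generators with label}&x\neq\0&x\neq\0,a&x\geq a&x>a
\end{array}
\]
The inclusion $E(a)\subseteq K(L\sm\0)$ thus induces a chain map
\begin{equation}
\label{eq:excision}
E(a)/K(L^a\sm a)\longrightarrow K(L\sm\0)/K(L_a\sm\0).
\end{equation}
It is an isomorphism, because the generators labelled $a$ are a basis
of both sides. So there is a short exact sequence of complexes
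\[
0\ra K(L_a\sm\0)\ra K(L\sm\0)\ra E(a)/K(L^a\sm a)\ra0.
\]
By Lemmas \ref{lem:main} and \ref{lem:reduced}, its long exact
sequence is the one in the statement.
\end{proof}

\begin{remark}
As in \cite{ET22a}, the map $H_i(L_a\sm\0;F)\ra H_i(L\sm\0;F)$ is the
one induced by the inclusion of posets, since it comes from the
canonical map of colimits. Finiteness of $L$ was used only to obtain
the greatest element $m$ of $\{y\in Q:y\leq x\}$. In an infinite
graded lattice a member of this set of largest rank is its greatest
element, by join-closure, so the proof covers that case too.
\end{remark}

The fully reduced sequence comes from the same isomorphism. It is
stated in \cite{ET22a} for the case that $\epsilon_*$ is onto, in
which $\redH_{-1}(L^a\sm a;F)=0$ and it can be cut off after degree
zero.

\begin{corollary}
\label{cor:reduced}
With $L$, $F$ and $a$ as in Theorem \ref{thm:les}, one has an exact
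sequence
\[
\cdots\ra\redH_i(L^a\sm a;F)\ra\redH_i(L_a\sm\0;F)\ra\redH_i(L\sm\0;F)
\ra\redH_{i-1}(L^a\sm a;F)\ra\cdots
\]
which ends with $\redH_{-1}(L\sm\0;F)\ra0$.
\end{corollary}

\begin{proof}
By \eqref{eq:excision} the sequence
\[
0\ra E(a)/K(L^a\sm a)\ra E(\0)/K(L_a\sm\0)\ra E(\0)/K(L\sm\0)\ra0
\]
is exact. Apply Lemma \ref{lem:reduced} to each of its terms.
\end{proof}


\section{Application to hyperplane arrangements}
\label{sec:arr}

Let $A$ be a finite non-empty set of linear hyperplanes in an
$n$-dimensional space $V$ over a field $R$. Their intersections,
ordered by reverse inclusion, form an atomic lattice $L$ with $\0=V$.
Its \emph{rank} $r$ is the codimension of $U=\bigcap_{a\in A}a$. The
\emph{natural sheaf} has $F(x)=x$, with inclusions as structure maps.
For $a\in A$, the lattices $L_a$ and $L^a$ are those of the
arrangements $A\sm\{a\}$ in $V$ and $\{a\cap b:b\in A\sm\{a\}\}$ in
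$a$, and $F$ restricts to their natural sheaves.

The \emph{characteristic polynomial} is $\chi_L(t)=\sum_{x\in
L}\mu(\0,x)t^{\dim x}$, where $\mu$ is the M\"obius function. We use
two standard facts \cite[\S2.3]{OT92}: it equals $t^{n-r}(t-1)^r$ for
$r$ coordinate hyperplanes, and $\chi_L=\chi_{L_a}-\chi_{L^a}$ for any
$a\in A$. Put $\beta(L)=(-1)^{r-1}\chi_L'(1)$.

The induction below is that of Everitt and Turner, with two savings.
Allowing degree $-1$ removes the separate calculation in rank two, and
in the Boolean case the natural sheaf is already free.

\begin{theorem}[Everitt--Turner]
\label{thm:arr}
For the natural sheaf $F$ of an arrangement of rank $r\geq1$, the
homology $\redH_*(L\sm\0;F)$ is concentrated in degree $r-2$, where it
has dimension $\beta(L)$.
\end{theorem}

\begin{proof}
We use induction on $|A|$. Suppose first that $|A|=r$. Choose a basis
$v_1,\ldots,v_n$ of $V$ for which $A$ consists of the first $r$
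coordinate hyperplanes, and let $x_j\in L$ be the intersection of the
members of $A$ containing $v_j$. Each $y\in L$ is spanned by the $v_j$
that it contains, and $v_j\in y$ exactly when $y\leq x_j$. So
$F\cong\bigoplus_jR_{x_j}$ is its own free resolution. The label $x_j$
is $\0$ just when $r=j=1$. By Lemma \ref{lem:reduced}, the reduced
homology is $R$ in degree $-1$ if $r=1$, and vanishes if $r\geq2$. This
agrees with $\beta(L)$, which is $1$ and $0$ respectively.

If $|A|>r$, then $r\geq2$ and some $a\in A$ contains the intersection
of the other hyperplanes. So $L_a$ has rank $r$ and $L^a$ has rank
$r-1$, and both come from fewer than $|A|$ hyperplanes. By induction,
$\redH_i(L_a\sm\0;F)$ and $\redH_{i-1}(L^a\sm a;F)$ vanish unless
$i=r-2$. Corollary \ref{cor:reduced} gives the same for
$\redH_i(L\sm\0;F)$, together with
\[
\dim\redH_{r-2}(L\sm\0;F)=\beta(L_a)+\beta(L^a)
=(-1)^{r-1}\bigl(\chi_{L_a}'(1)-\chi_{L^a}'(1)\bigr)=\beta(L).\qedhere
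\]
\end{proof}

\begin{remark}
The arXiv version of \cite{ET22a} goes on to state that
$H_0(L\sm\{\0,\1\};F)\cong V\oplus U$ for $r\geq3$. This clause needs
correcting when $U\neq0$. For three coordinate hyperplanes in $R^4$,
the decomposition above restricts on the connected poset
$L\sm\{\0,\1\}$ to three sheaves $R_{x_j}$ and one constant sheaf $R$.
The colimit is then $R^4=V$, whereas $V\oplus U$ has dimension $5$.
Theorems \ref{thm:les} and \ref{thm:arr} are not affected.
\end{remark}


\begin{thebibliography}{ET22b}

\bibitem[BS98]{BS98}
D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial
modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem[BD21]{BD21}
A.~Brown and O.~Draganov, \emph{Computing minimal injective
resolutions of sheaves on finite posets}, arXiv:2112.02609.

\bibitem[CO19]{CO19}
N.~Cianci and M.~Ottina, \emph{Homology of posets with functor
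coefficients and its relation to Khovanov homology of knots},
arXiv:1907.03974.

\bibitem[ET22a]{ET22a}
B.~Everitt and P.~Turner, \emph{Deletion-restriction for sheaf
homology of graded atomic lattices}, Adv. Math. \textbf{402} (2022),
108354; arXiv:1902.00399.

\bibitem[ET22b]{ET22b}
B.~Everitt and P.~Turner, \emph{Sheaf homology of hyperplane
arrangements, Boolean covers and exterior powers}, Math. Z.
\textbf{302} (2022), 1451--1475; arXiv:1908.04500.

\bibitem[GZ67]{GZ67}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy
theory}, Springer, 1967.

\bibitem[Lus74]{Lus74}
G.~Lusztig, \emph{The discrete series of $GL_n$ over a finite field},
Princeton University Press, 1974.

\bibitem[Mal24]{Mal24}
A.~Malko, \emph{Simplifications of finite spaces equipped with
sheaves}, arXiv:2412.11354.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer,
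1992.

\bibitem[Per11]{Per11}
M.~Perling, \emph{Resolutions and cohomologies of toric sheaves. The
affine case}, arXiv:1106.5593.

\bibitem[Wei94]{Wei94}
C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge
University Press, 1994.

\end{thebibliography}

\end{document}
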